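# Countable categoricity without Booleanness: sharp bounds for atomic toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caramello proved that a complete geometric theory with a model is atomic if and only if it is countably categorical and Boolean. We find the exact bounds on the number of axioms under which Booleanness can be dropped. Over a countable signature, a consistent countably categorical theory with enough models is either atomic and countably axiomatizable, or non-Boolean and needs exactly $\mathfrak d$ axioms. Both cases occur. Without enough models the threshold is $\operatorname{cov}(\mathcal M)$. We then determine how complex the unique countable model can be. The construction answers a question of Chen, Gonzalez and Harrison-Trainor on Scott sentences. Finally, we characterize complete atomic theories of any size by categoricity after base change.

## 1. Introduction

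Theories are geometric and one-sorted. Models are in **Set** unless stated otherwise, and "countable" includes finite and empty. Following [Car], a theory $T$ is:

- *atomic*, or *Boolean*, if its classifying topos is;
- *complete* if every geometric sentence is provably equivalent to exactly one of $\top,\bot$;
- *countably categorical* if any two of its countable models are isomorphic.

It has *enough models* if it proves every sequent true in all its models. A model is *atomic* if the geometric type of each tuple is generated modulo $T$ by one formula and is maximal among the types realized in models of $T$.

### Previous results

The main theorem of [Car], extending Blass and Ščedrov [BS], states that the following are equivalent for a complete theory with a model:

1. it is countably categorical and Boolean;
2. it is atomic;
3. all its models are atomic.

Later work gives converses without Booleanness in special settings. Haykazyan [Hay] and Kamsma–Wrigley [KW, §9] treat the existentially closed models of coherent theories. Montalbán [Mo] proved that a countable structure has a $\Pi_2$ Scott sentence if and only if its orbits are $\Sigma_1$-definable, and Chen [Ch] develops Scott analysis in positive logic. We therefore regard the case of countably many axioms as essentially known.

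For arbitrarily many axioms, the best result we know is due to Chen, Gonzalez and Harrison-Trainor. Write $M\le_\alpha N$ if every $\Pi_\alpha$ sentence of $L_{\omega_1\omega}$ true in $M$ is true in $N$. For countable $M$, consider the condition

$$M\le_\alpha N\ \Longrightarrow\ M\cong N\quad\text{for all countable }N. \tag{$*_\alpha$}$$

Once complements of the basic relations and of equality are added to the signature, $(*_2)$ says exactly that the geometric theory of $M$ is countably categorical. By [CGH, Theorem 1.3], $(*_\alpha)$ implies that the set of copies of $M$ on $\omega$ is

- $\mathbf\Pi^0_\alpha$ if $\alpha$ is $1$ or a limit;
- $\mathbf\Pi^0_{\alpha+1}$ if $\alpha$ is the successor of a limit;
- $\mathbf\Pi^0_{\alpha+2}$ otherwise.

Question 1.9 of [CGH] asks whether $(*_\alpha)$ forces a $\Pi_{\alpha+1}$ Scott sentence, or even a $\Pi_\alpha$ one.

### New results

Let $\operatorname{ax}(T)$ be the least size of a set of sequents axiomatizing $T$ over its signature. Let $\mathfrak d$ be the dominating number, and $\operatorname{cov}(\mathcal M)$ the least number of meagre sets covering $2^\omega$. Then $\aleph_1\le\operatorname{cov}(\mathcal M)\le\mathfrak d$, and both inequalities can consistently be strict [Bl]. All our results are theorems of ZFC.

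**Theorem A.** *Let $T$ be a consistent theory over a countable signature.*

*(a) Suppose that $\operatorname{ax}(T)<\operatorname{cov}(\mathcal M)$, or that $T$ has enough models and $\operatorname{ax}(T)<\mathfrak d$. Then the following are equivalent:*

- *(i) $T$ is countably categorical;*
- *(ii) $T$ is complete and atomic;*
- *(iii) $T$ is complete and its countable models are atomic.*

*(b) If $T$ is countably categorical and has enough models, then either $T$ is atomic and $\operatorname{ax}(T)\le\aleph_0$, or $T$ is not Boolean and $\operatorname{ax}(T)=\mathfrak d$.*

Thus in (a), Booleanness, completeness and the existence of a model are all conclusions. Both bounds are optimal.

**Theorem B.** *There are complete non-Boolean theories $T_1,T_2$ over countable signatures, each having exactly one model up to isomorphism, that model being countable, such that:*

*(a) $\operatorname{ax}(T_1)=\operatorname{cov}(\mathcal M)$ and the model of $T_1$ is atomic;*

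*(b) $\operatorname{ax}(T_2)=\mathfrak d$ and $T_2$ has enough models.*

Part (a) also shows that the implication 3⇒2, as stated in the arXiv version of [Car], needs an extra hypothesis. The proof there uses enough models, and is correct under that assumption.

The countable model of a complete atomic theory over a countable signature has a $\Pi_2$ Scott sentence. The case $\alpha=2$ of the next theorem shows that countable categoricity alone gives nothing better than $\Pi_4$.

**Theorem C.** *For every countable successor ordinal $\alpha\ge2$ there is a countable structure satisfying $(*_\alpha)$ whose set of copies is $\mathbf\Pi^0_{\alpha+1}$-complete if $\alpha$ is the successor of a limit, and $\mathbf\Pi^0_{\alpha+2}$-complete otherwise.*

Together with the upper bounds above, this settles [CGH, Question 1.9] for every $\alpha\geq 1$. A $\Pi_\alpha$ Scott sentence is guaranteed exactly when $\alpha$ is $1$ or a limit. A $\Pi_{\alpha+1}$ Scott sentence is guaranteed exactly when $\alpha$ is not of the form $\beta+2$.

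All size restrictions disappear if categoricity is tested in every topos. Call $T$ *stably categorical* if, for any two models $M,N$ in a nondegenerate Grothendieck topos $\mathcal F$, there is a geometric morphism $g:\mathcal G\to\mathcal F$ from a nondegenerate Grothendieck topos with $g^*M\cong g^*N$.

**Theorem D.** *A consistent theory over any signature is complete and atomic if and only if it is stably categorical.*

The "only if" direction is essentially in Joyal–Tierney [JT], and we deduce the converse from their description of atomic toposes.

## 2. Preliminaries

In Sections 2–4 the signature is countable. We take it to be relational, since replacing functions by their graphs changes neither the classifying topos nor $\operatorname{ax}(T)+\aleph_0$.

A *pp formula* is an existentially quantified finite conjunction of atomic formulas. There are countably many, and every geometric formula is provably a disjunction of them. Hence every sequent is equivalent to countably many *basic* sequents

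$$\rho(\bar x)\vdash_{\bar x}\bigvee_i\exists\bar y_i\,\rho_i(\bar x,\bar y_i),$$

where $\rho$ and the $\rho_i$ are finite conjunctions of atomic formulas. We write $\operatorname{tp}(\bar a)$ for the set of pp formulas true of $\bar a$, and $\operatorname{Th}(M)$ for the theory of all geometric sequents true in $M$. The symbol $\vdash_m$ denotes the context $v_0,\dots,v_{m-1}$.

We use the following standard facts [Car, §2], [Joh, C3.5].

- A theory is Boolean if and only if every geometric formula has a geometric complement modulo the theory.
- It is atomic if and only if, in each context, $\top$ is provably a disjunction of *minimal* consistent formulas. In that case it is Boolean and all its models are atomic.
- A Boolean theory with enough models is atomic.

We also need two observations.

**(2.1)** *If $T$ is consistent, countably categorical and has enough models, then it has a countable model $M$ and is equivalent to $\operatorname{Th}(M)$. In particular it is complete.*

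Indeed, elementary substructures inherit geometric sequents, and preserve and reflect geometric formulas. So by Löwenheim–Skolem, a theory with enough models has enough countable models.

**(2.2)** *Over any signature, if $T$ is complete and Boolean and $M\models T$, then $T$ is equivalent to $\operatorname{Th}(M)$.*

Indeed, if $\varphi\vdash\psi$ holds in $M$, then the sentence $\exists\bar x(\varphi\wedge\neg\psi)$ is false in $M$, and hence refutable.

From [Bl] we use three facts. A countable poset has a filter meeting any given family of fewer than $\operatorname{cov}(\mathcal M)$ dense sets. The least number of compact sets covering $\omega^\omega$ is $\mathfrak d$. The cofinality of $\omega^\omega$ under pointwise domination is also $\mathfrak d$.

## 3. Model existence

The next lemma is the usual completeness and omitting types argument. See [MR] and [dB2] for completeness of countable theories.

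**Lemma 3.1.** *Suppose $\operatorname{ax}(T)<\operatorname{cov}(\mathcal M)$.*

*(a) $T$ has enough countable models.*

*(b) Suppose $T$ is consistent and $\varphi(\bar x)$ is geometric. Let $\varphi^\perp$ be the disjunction of all pp formulas inconsistent with $\varphi$ modulo $T$. Then some countable model of $T$ satisfies $\top\vdash_{\bar x}\varphi\vee\varphi^\perp$.*

*Proof.* (a) Fix fewer than $\operatorname{cov}(\mathcal M)$ basic axioms for $T$, including the equality axioms. Suppose $T$ does not prove a basic sequent $\chi\vdash_{m_0}\psi$.

A *condition* is a pair $(m,e)$ such that $m\ge m_0$, the set $e$ is a finite set of atomic formulas in $v_0,\dots,v_{m-1}$ containing the conjuncts of $\chi$, and $T$ does not prove $\bigwedge e\vdash_m\psi$. Conditions are extended by increasing $m$ and $e$. They form a nonempty countable poset.

For each axiom $\rho\vdash\bigvee_i\exists\bar y_i\rho_i$ and each tuple $\bar u$ of variables, consider the conditions of the following two kinds:

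- those containing the conjuncts of some $\rho_i(\bar u,\bar w)$, with $\bar u,\bar w$ in the context;
- those with no extension that has $\bar u$ in its context and contains the conjuncts of $\rho(\bar u)$.

These form a dense set. For if a condition contains $\rho(\bar u)$ with $\bar u$ in its context, the rules for $\exists$ and $\bigvee$ show that adding some $\rho_i(\bar u,\bar w)$, with fresh $\bar w$, gives a condition.

Take a filter meeting all these dense sets. The variables in its contexts, modulo its equalities and with its atomic formulas, form a countable model of $T$. There $v_0,\dots,v_{m_0-1}$ satisfy $\chi$. They do not satisfy $\psi$, since otherwise a single condition would contain witnesses for a disjunct of $\psi$.

(b) Run the same construction for $\top\vdash_0\bot$, and also meet the sets associated with $\top\vdash\varphi\vee\varphi^\perp$. To see that they are dense, let $(m,e)$ have $\bar u$ in its context, and put

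$$\theta(\bar x)=\exists v_0\dots v_{m-1}\Big(\bigwedge e\wedge\bar x=\bar u\Big).$$

If $\theta\wedge\varphi$ is consistent with $T$, we can add fresh witnesses for a disjunct of $\varphi(\bar u)$. Otherwise $\theta$ is a disjunct of $\varphi^\perp$. Since $\bigwedge e$ implies $\theta(\bar u)$, we can add fresh witnesses for that disjunct. ∎

**Corollary 3.2.** *A consistent, countably categorical theory with $\operatorname{ax}(T)<\operatorname{cov}(\mathcal M)$ is complete and atomic.*

*Proof.* By Lemma 3.1(a) and (2.1), $T$ is complete and equivalent to $\operatorname{Th}(M)$, where $M$ is its unique countable model. By Lemma 3.1(b), $M$ satisfies $\top\vdash\varphi\vee\varphi^\perp$ for every $\varphi$. So $T$ is Boolean with enough models, and hence atomic. ∎

## 4. The gap below $\mathfrak d$

The completeness argument of Section 3 fails at $\operatorname{cov}(\mathcal M)$. To reach $\mathfrak d$, we replace the given axioms by countably many new ones.

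Let $\mathrm{At}$ be the set of atomic formulas in $v_0,v_1,\dots$. Given a structure $N$ and a partial surjection $\pi:\omega\rightharpoonup N$, the associated *code* is the set of members of $\mathrm{At}$ whose variables are assigned by $\pi$ and which are true under $\pi$. A code determines $N$ up to isomorphism, because $n\in\operatorname{dom}\pi$ exactly when the code contains $v_n=v_n$. Let $C(T)$ be the set of codes of models of $T$. It is a subset of the Cantor space $\mathcal P(\mathrm{At})$.

A *clause* is a pair $(e,V)$, where $e\subseteq\mathrm{At}$ is finite and

$$V=\{x:\ e_i\subseteq x\text{ for some }i\}$$

for a family of finite sets $e_i\subseteq \mathrm{At}$. A set $x$ *violates* the clause if $e\subseteq x$ and $x\notin V$. Otherwise it *satisfies* the clause.

The set $C(T)$ is defined by at most $\operatorname{ax}(T)+\aleph_0$ clauses. Countably many clauses say that equality is a symmetric, transitive congruence, and that an atomic formula implies $v=v$ for each of its variables. Each basic axiom gives one clause for each substitution of variables into its context. Here we include $v=v$ in $e$ for the substituted variables, and in the $e_i$ for the witnesses.

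The first step of the next proof is modelled on Hurewicz's theorem [Ke, §21.F]; compare de Brecht's version for quasi-Polish spaces [dB1]. The second step is a Vaught transform, as in [Ch].

**Theorem 4.1.** *If $C(T)$ is Borel and $\operatorname{ax}(T)<\mathfrak d$, then some countable theory $T_0$ has the same countable models as $T$. If $T$ also has enough models, it is equivalent to $T_0$.*

*Proof.* **Step 1: $C=C(T)$ is defined by countably many clauses.**

Identify $\mathrm{At}$ with $\omega$. Call a clause *valid* if all members of $C$ satisfy it. Call a subset of $\mathcal P(\omega)$ *small* if there are countably many valid clauses such that each of its members violates one of them. Suppose, for a contradiction, that the complement $A$ of $C$ is not small.

Write $A=f(\omega^\omega)$ with $f$ continuous. Remove from $\omega^\omega$ all cylinders $[s]$ with small image, and let $Z$ be what remains. The removed part has small image. Hence $Z\neq\emptyset$, and $f([s]\cap Z)$ is not small whenever $[s]$ meets $Z$. For such $s$ put

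$$e_s=\{n<|s|:\ n\in f(z)\text{ for all }z\in[s]\}.$$

*Claim. There is $y_s\in C$ such that $e_s\subseteq y_s$ and every finite subset of $y_s$ is contained in a member of $f([s]\cap Z)$.*

Let $V$ consist of the sets having a finite subset contained in no member of $f([s]\cap Z)$. Every member of $f([s]\cap Z)$ violates $(e_s,V)$, so this clause is not valid. Any $y_s\in C$ violating it proves the claim.

We now choose finite sequences $s_\tau$, for $\tau\in\omega^{<\omega}$, whose cylinders meet $Z$. Start with $s_\emptyset=\emptyset$. By the claim and continuity, we can choose a proper extension $s_{\tau^\frown n}$ of $s_\tau$ such that

$$y_{s_\tau}\cap n\subseteq f(z)\qquad\text{for all }z\in[s_{\tau^\frown n}]. \tag{4.1}$$

For $g\in\omega^\omega$, put $x_g=f\big(\bigcup_k s_{g\restriction k}\big)\in A$.

Fix a valid clause $(e,V)$. Choose $h:\omega^{<\omega}\to\omega$ so that $y_{s_\tau}\cap h(\tau)\in V$ whenever $y_{s_\tau}\in V$. Suppose $x_g$ violates the clause. By continuity, for all large $k$,

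$$e\subseteq e_{s_{g\restriction k}}\subseteq y_{s_{g\restriction k}},$$

and so $y_{s_{g\restriction k}}\in V$ by validity. Since $V$ is upward closed and $x_g\notin V$, (4.1) gives $g(k)<h(g\restriction k)$ for all large $k$.

The functions $g$ with this last property form a countable union of compact sets: fixing an initial segment beyond which the inequality holds leaves a finitely branching tree. Every $x_g$ violates one of the fewer than $\mathfrak d$ clauses defining $C$. So fewer than $\mathfrak d$ compact sets cover $\omega^\omega$, a contradiction.

**Step 2: from clauses to sequents.**

Take countably many clauses $(e,V)$ defining $C$. For each of them, and each $m$ such that the variables of $e$ are among $v_0,\dots,v_{m-1}$, put into $T_0$ the sequent

$$\bigwedge e\ \vdash_m\ \bigvee_i\exists\bar w_i\bigwedge e_i .$$

Here the $e_i$ generate $V$, and $\bar w_i$ lists the variables of $e_i$ with index at least $m$.

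A countable model $N$ of $T$ satisfies this sequent: extend the given assignment to a partial surjection onto $N$ and apply the clause to its code.

Conversely, let $N\models T_0$ be countable and nonempty. Build a surjection $\omega\to N$ by finite initial segments, alternately adding an element of $N$ and treating a clause. To treat $(e,V)$, first assign all variables of $e$. If $e$ holds, use the sequent for the current length $m$ to extend the assignment so that some $e_i$ holds. The resulting code lies in $C$, so $N\models T$. If $N$ is empty, the sequents with $m=0$ show directly that its code satisfies the clauses.

Finally, suppose $T$ has enough models. Then both theories have enough countable models, by Löwenheim–Skolem and Lemma 3.1. So they prove the same sequents. ∎

**Lemma 4.2.** *If $M$ is countable, then $\operatorname{ax}(\operatorname{Th}(M))\le\mathfrak d$. If $\operatorname{Th}(M)$ is atomic, it is countably axiomatizable.*

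*Proof.* Let $D\subseteq\omega^\omega$ be pointwise cofinal of size $\mathfrak d$. Let $\rho(\bar x)$ be a finite conjunction of atomic formulas. If it has no solution in $M$, take the axiom $\rho\vdash\bot$. Otherwise list its solutions as $(\bar a_k)_{k<\omega}$, allowing repetitions. Enumerate each $\operatorname{tp}(\bar a_k)$, and let $\theta_{k,n}$ be the conjunction of its first $n$ formulas. Take the axioms

$$\rho\vdash_{\bar x}\bigvee_k\theta_{k,g(k)}\qquad(g\in D).$$

These hold in $M$. If a basic sequent $\rho\vdash\psi$ holds in $M$, then each $\operatorname{tp}(\bar a_k)$ contains a disjunct of $\psi$. So for some $g\in D$, every $\theta_{k,g(k)}$ implies $\psi$. This proves the first assertion.

Now suppose $\operatorname{Th}(M)$ is atomic. For each $\bar a$ choose a minimal formula $\theta_{\bar a}$ true of it. All solutions of $\theta_{\bar a}$ have the same type. Consider Scott's axioms

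$$\top\vdash\theta_\emptyset,\qquad \theta_{\bar a}\vdash_{\bar x}\exists y\,\theta_{\bar ab},\qquad \theta_{\bar a}\vdash_{\bar x,y}\bigvee_{b\in M}\theta_{\bar ab}.$$

For each atomic formula $\rho$, add $\theta_{\bar a}\vdash\rho$ or $\theta_{\bar a}\wedge\rho\vdash\bot$, according as $\rho(\bar a)$ holds or fails.

All these hold in $M$. For the third family, suppose $\theta_{\bar a}(\bar a')$ and let $b'\in M$. Then $\exists y\,\theta_{\bar a'b'}$ holds of $\bar a$, so some $\bar ab$ has the same type as $\bar a'b'$.

By back-and-forth, $M$ is the only countable model of these countably many sequents. By Lemma 3.1(a), they axiomatize $\operatorname{Th}(M)$. ∎

**Proof of Theorem A.** (a) By Lemma 3.1, the first hypothesis implies the second. Assume the second.

(i)⇒(ii). The set $C(T)$ consists of the codes of one countable structure. It is Borel, since that structure has a Scott sentence and satisfaction of an $L_{\omega_1\omega}$ sentence is a Borel condition on codes. Apply Theorem 4.1 and then Corollary 3.2.

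(ii)⇒(iii). This was recalled in Section 2.

(iii)⇒(i). We use the back-and-forth argument of [Car]. Let $M,N$ be countable models. Their empty tuples have the same type by completeness. Suppose $\bar a\in M$ and $\bar b\in N$ have the same type, and let $c\in M$. If $\theta$ generates the type of $\bar ac$, then $N\models\theta(\bar b,d)$ for some $d$. By maximality, $\bar ac$ and $\bar bd$ have the same type. The other direction is symmetric, so $M\cong N$.

(b) By (2.1) and Lemma 4.2, $\operatorname{ax}(T)\le\mathfrak d$. If the inequality is strict, then $T$ is atomic by (a), and countably axiomatizable by Lemma 4.2. If $\operatorname{ax}(T)=\mathfrak d$, then $T$ is not atomic by Lemma 4.2. Having enough models, it is therefore not Boolean. ∎

## 5. Sharpness

**Proof of Theorem B(a).** For $s\in2^{<\omega}$ take a constant $c_s$ and a unary predicate $P_s$. Let $T_0$ have the axioms

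$$\top\vdash_x P_\emptyset(x),\qquad P_s(x)\dashv\vdash_x\ x=c_s\vee P_{s0}(x)\vee P_{s1}(x),$$

together with axioms making the three disjuncts pairwise contradictory. A model consists of the tree $M=\{c_s: s\in 2^{<\omega}\}$ and possibly further elements, each of which follows an infinite branch.

All models of $T_0$ satisfy the same pp sentences as $M$, because a witness following a branch can be replaced by a sufficiently long node on that branch. So $T_0$ is complete by Lemma 3.1(a).

Choose dense open sets $U_\eta\subseteq2^\omega$, for $\eta<\operatorname{cov}(\mathcal M)$, with empty intersection. Obtain $T_1$ by adding the axioms

$$\top\vdash_x\ \bigvee_s x=c_s\ \vee\bigvee_{[s]\subseteq U_\eta}P_s(x).$$

Every branch is excluded by one of them, so $M$ is the only model. As a consistent extension of $T_0$, the theory $T_1$ is complete. By completeness, the type of a tuple $\bar c$ in $M$ is generated by $\bar x=\bar c$. Distinct tuples have incomparable types. Thus $M$ is atomic.

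Now take the constant sheaf on $2^\omega$ with fibre $M\sqcup\{*\}$, and give $P_s(*)$ the truth value $[s]$. Its stalks are models of $T_0$, so it is a model of $T_0$ in $\mathrm{Sh}(2^\omega)$. Pull it back to the double-negation subtopos. This subtopos is nondegenerate, and every $U_\eta$ becomes $\top$ in it. We obtain a model of $T_1$ in which $\top\vdash_x\bigvee_s x=c_s$ fails.

That sequent is therefore unprovable in $T_1$, although it holds in $M$. By (2.2), $T_1$ is not Boolean. Theorem A gives $\operatorname{ax}(T_1)\ge\operatorname{cov}(\mathcal M)$, and the construction gives the reverse inequality. ∎

The remaining examples rest on the following observation.

**Lemma 5.1.** *Suppose $N\models\operatorname{Th}(M)$ and $N\models\varphi(\bar b)$, with $\varphi$ geometric. Then some $\bar a\in M$ satisfies $\varphi$ and has $\operatorname{tp}(\bar a)\subseteq\operatorname{tp}(\bar b)$.*

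*Proof.* Otherwise $M$ satisfies $\varphi\vdash\bigvee\{\theta:\theta\text{ is pp},\ \theta\notin\operatorname{tp}(\bar b)\}$, which fails in $N$. ∎

Let $H\le\mathbb Z^\omega$ be the countable group of finitely supported sequences. A *labelled torsor* is a nonempty set $Y$ with a free transitive $H$-action and a map $\ell:Y\to\mathbb Z^\omega$ such that $\ell(hy)=h+\ell(y)$. Its signature consists of the graphs of the maps $y\mapsto hy$ and unary predicates $L_{t,m}$, where $L_{t,m}(y)$ means $\ell(y)(t)=m$.

Labelled torsors are geometrically axiomatizable. They are classified up to isomorphism by the coset $\ell(Y)\in\mathbb Z^\omega/H$. Let $G_m$ be the one whose labels are the sequences eventually equal to $m$.

**Proof of Theorem B(b).** Put $T_2=\operatorname{Th}(G_0)$. It is complete and has enough models. Any model is a labelled torsor, and by Lemma 5.1 each of its labels occurs in $G_0$. So it is isomorphic to $G_0$.

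Identify $G_0$ with $H$. A pp formula true of $0$ mentions $L_{t,m}$ for only finitely many $t$. Choose $h\ne0$ vanishing at those $t$. Translation by $h$ preserves all symbols in the formula, so the formula also holds of $h$. But $0$ and $h$ have different types. Hence $0$ satisfies no minimal formula, and $T_2$ is not atomic. Now apply Theorem A(b). ∎

**Remark.** A familiar example shows that Theorem A needs a countable signature. Expand $(\omega,<)$ by constants for its elements and by $\aleph_1$ pairwise eventually different functions. Take the Morleyization of its first-order theory. This is a coherent theory with at most $\aleph_1$ axioms. A nonstandard element has $\aleph_1$ distinct images, so the theory is countably categorical. Nonstandard models exist, so by (2.2) it is not both complete and atomic. It is consistent that $\aleph_1<\operatorname{cov}(\mathcal M)$.

## 6. Categorical structures of maximal complexity

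### 6.1 The main example

Let $\Gamma$ be the countable group of permutations of $\mathbb Z$ that agree with a translation outside a finite set. Let

$$\mathcal S=\{S\subseteq\mathbb Z:\ S\mathbin{\triangle}\omega\text{ is finite}\}.$$

The group $\Gamma$ acts transitively on $\mathcal S$: translate $S$ until $|S\setminus\omega|=|\omega\setminus S|$, and then apply a finitely supported permutation.

A *$\Gamma$-structure* has a universe partitioned into sets $X$ and $Y$, with the following data:

- a free transitive action of $\Gamma$ on the nonempty set $X$;
- unary predicates $F_n$ on $X$, for $n\in\mathbb Z$, such that the sets $S(x)=\{n:F_n(x)\}$ satisfy $S(\gamma x)=\gamma(S(x))$;
- a map $p:Y\to X$ each of whose fibres is a labelled torsor.

These requirements are geometric axioms in a countable relational signature. Call a $\Gamma$-structure *correct* if, for every $x\in X$,

$$S(x)\in\mathcal S\qquad\text{and}\qquad p^{-1}(x)\cong G_{\min S(x)}.$$

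There is a correct structure $K$ with $X=\Gamma$ and $S(\gamma)=\gamma(\omega)$. It is unique up to isomorphism. Indeed, by transitivity on $\mathcal S$, any correct structure contains an $x_0$ with $S(x_0)=\omega$. The map $\gamma\mapsto\gamma x_0$ then extends fibre by fibre to an isomorphism.

**Proposition 6.1.** *Every model of $\operatorname{Th}(K)$ is isomorphic to $K$.*

*Proof.* Any model is a $\Gamma$-structure. Take $x\in X$ and $y\in p^{-1}(x)$. By Lemma 5.1 there are $x',y'\in K$ with

$$p(y')=x',\qquad \ell(y')=\ell(y),\qquad S(x')\subseteq S(x).$$

Put $m=\min S(x')$. Then $p^{-1}(x)\cong G_m$, we have $m\in S(x)$, and $S(x)$ contains all but finitely many members of $\omega$.

Let $n\in S(x)$. Apply Lemma 5.1 to the formula $p(y)=x\wedge F_n(x)$. We obtain $x'',y''\in K$ with $p(y'')=x''$, $\ell(y'')=\ell(y)$ and $n\in S(x'')$. The label forces $\min S(x'')=m$, so $n\ge m$.

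Thus $\min S(x)=m$ and $S(x)\in\mathcal S$. The model is correct. ∎

The fibre over $x$ records $\min S(x)$ only as the limit of a sequence. This will let us build a copy of $K$ from a mere enumeration of a set in $\mathcal S$.

### 6.2 Coding

We use the usual hierarchy $\Sigma_\xi,\Pi_\xi$ of $L_{\omega_1\omega}$, with finitary quantifier-free formulas at level $0$. The *sum* of relational structures is their disjoint union, with a new equivalence relation whose classes are the summands. Their *named sum* is their disjoint union in disjoint signatures, with a unary predicate for each summand.

The next lemma is a version of the back-and-forth trees of Hirschfeldt and White [HW].

**Lemma 6.2.** *For every countable successor ordinal $\xi$ there are countably infinite structures $A_\xi,B_\xi$, in a countable relational signature, such that:*

1. *some $\Pi_{\xi+1}$ sentence has exactly the copies of $A_\xi$ and $B_\xi$ as its countable models;*
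2. *some $\Sigma_\xi$ sentence $\sigma_\xi$ is true in $B_\xi$ and false in $A_\xi$;*
3. *for each $\mathbf\Sigma^0_\xi$ set $W\subseteq2^\omega$, some continuous map sends $r\in 2^\omega$ to a structure on $\omega$ that is isomorphic to $B_\xi$ if $r\in W$, and to $A_\xi$ otherwise.*

*Proof.* For $\xi=1$ use a unary predicate $U$, empty in $A_1$, and infinite and coinfinite in $B_1$. Properties 1 and 2 are clear. For 3, write $W=\bigcup_jD_j$ with $D_j$ clopen, and put $2\langle j,i\rangle$ in $U$ exactly when $r\in D_j$.

Let $\xi=\eta+1$ with $\eta\ge1$. We first find a countable family $\mathcal Q$ of structures, with a distinguished member $Q$, such that:

- the class of copies of members of $\mathcal Q$ is $\Pi_{\eta+1}$-axiomatizable among countable structures;
- within $\mathcal Q$, the member $Q$ is defined by a $\Pi_\eta$ sentence, and each other member by a $\Sigma_\eta$ sentence;
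- for each $\mathbf\Pi^0_\eta$ set, some continuous map into copies of members of $\mathcal Q$ yields $Q$ exactly on that set.

If $\eta$ is a successor, take $\mathcal Q=\{A_\eta,B_\eta\}$ and $Q=A_\eta$.

If $\eta$ is a limit, choose successors $\eta_n\uparrow\eta$. For $k\le\omega$, let $Q_k$ be the named sum whose $n$th summand is $B_{\eta_n}$ for $n<k$ and $A_{\eta_n}$ for $n\ge k$. Take $\mathcal Q=\{Q_k:k\le\omega\}$ and $Q=Q_\omega$. The first two properties follow from 1 and 2 at the levels $\eta_n$. The third follows from 3, because a $\mathbf\Pi^0_\eta$ set is a decreasing intersection of sets $Z_n\in\mathbf\Sigma^0_{\eta_n}$.

Let $A_\xi$ be the sum of $\aleph_0$ copies of each member of $\mathcal Q\setminus\{Q\}$. Obtain $B_\xi$ by adding $\aleph_0$ copies of $Q$. Let $\sigma_\xi$ say that some summand is $Q$.

For 1, say that the structure is a sum of members of $\mathcal Q$, that each member other than $Q$ occurs infinitely often, and that $Q$ occurs infinitely often if it occurs at all. This is $\Pi_{\xi+1}$.

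For 3, write $W$ as a countable union of $\mathbf\Pi^0_\eta$ sets, each repeated infinitely often. Add the corresponding continuously varying summands to a fixed copy of $A_\xi$. ∎

We now apply jump inversion in the style of [G+]. Fix a countable $\alpha=\delta+1\ge2$. In a countable relational signature, designate some unary symbols as *flags*, and give each flag $R$ a successor ordinal $\xi(R)\le\delta$ as its *level*.

Given a countable structure $N$, form $N^\sharp$ as follows. Keep the universe of $N$, marked by a new predicate, and keep its relations other than the flags. For each $u\in N$ and each flag $R$, attach a new disjoint set $\{z:E_R(u,z)\}$, where $E_R$ is a new binary symbol. This set carries a copy of $B_{\xi(R)}$ if $R(u)$ holds, and of $A_{\xi(R)}$ otherwise. Then $N\cong N'$ if and only if $N^\sharp\cong N'^\sharp$.

**Lemma 6.3.** *(a) If $\operatorname{Th}(N)$ is countably categorical, then $N^\sharp$ satisfies $(*_\alpha)$.*

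*(b) Let $N_r$, for $r\in2^\omega$, be structures on a fixed countably infinite set that differ only in their flags. Suppose each set $\{r:N_r\models R(u)\}$ is $\mathbf\Sigma^0_{\xi(R)}$. Then some continuous map sends $r$ to a copy of $N_r^\sharp$ on $\omega$.*

*Proof.* (a) Among countable structures, being isomorphic to some $N'^\sharp$ is a $\Pi_\alpha$ condition. The arrangement of the attached sets and their relations is $\Pi_2$, and their isomorphism types are specified by Lemma 6.2(1).

Relativize a geometric formula to the marked universe, and replace each $R(u)$ by $\sigma_{\xi(R)}$ relativized to the attached set. The result is $\Sigma_\delta$. So geometric sequents translate into $\Pi_\alpha$ sentences.

Consequently, if $N^\sharp\le_\alpha P$ with $P$ countable, then $P\cong N'^\sharp$ for some $N'\models\operatorname{Th}(N)$. By hypothesis $N'\cong N$.

(b) Apply Lemma 6.2(3) to each attached set. ∎

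### 6.3 Proof of Theorem C

The upper bounds are those of [CGH] quoted in the introduction, so we need only prove hardness.

Write $N^{(\omega)}$ for the named sum of $\omega$ copies of $N$. If $\operatorname{Th}(N)$ is countably categorical, so is $\operatorname{Th}(N^{(\omega)})$. Indeed, geometric sequents say that a structure is a named sum and that each summand satisfies $\operatorname{Th}(N)$.

**Case 1: $\alpha=\xi+1$ with $\xi$ a successor.** Take $M=(K^{(\omega)})^\sharp$, where all copies of the $F_n$ and $L_{t,m}$ are flags of level $\xi$. By Proposition 6.1 and Lemma 6.3(a), $M$ satisfies $(*_\alpha)$.

Let $P\subseteq2^\omega$ be $\mathbf\Sigma^0_{\xi+2}$. There are $\mathbf\Delta^0_\xi$ sets $D_{k,t}$ such that

$$r\in P\iff\text{for all but finitely many }k\in\omega\text{ there is }t\text{ with }r\in D_{k,t}. \tag{6.1}$$

To see this, write $P=\bigcup_a\bigcap_b\bigcup_cZ_{abc}$ with $Z_{abc}\in\mathbf\Delta^0_\xi$. The characteristic functions of these sets define a map $2^\omega\to2^{\omega^3}$. Under it, clopen sets have $\mathbf\Delta^0_\xi$ preimages, and $P$ is the preimage of a $\mathbf\Sigma^0_3$ set. Compose with a continuous reduction to the $\mathbf\Sigma^0_3$-complete set $\{z:\forall^\infty k\,\exists t\ z(k,t)=1\}$ [Ke, §23.A].

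Define nonempty finite sets and their increasing union by

$$S^r_t=\{-1\}\cup\{k\in\omega:\ k\le t,\ r\in D_{k,s}\text{ for some }s\le t\},\qquad S^r=\bigcup_tS^r_t.$$

Let $K_r$ be the $\Gamma$-structure with $X=\Gamma$ and $Y=\Gamma\times H$, with the evident actions and projection, and with

$$S(\gamma)=\gamma(S^r),\qquad \ell(\gamma,h)(t)=h(t)+\min\gamma(S^r_t).$$

Each condition $F_n(\gamma)$ is $\mathbf\Sigma^0_\xi$ in $r$. Each condition $L_{t,m}(\gamma,h)$ is a finite Boolean combination of the $D_{k,s}$, and so is $\mathbf\Delta^0_\xi$.

If $r\in P$, then $S^r\in\mathcal S$ by (6.1). For each $\gamma$, the sequence $\min\gamma(S^r_t)$ is then eventually equal to $\min\gamma(S^r)$, so $K_r$ is correct. If $r\notin P$, then $S^r\notin\mathcal S$, so $K_r$ is not correct. Therefore

$$K_r\cong K\iff r\in P.$$

Every $\mathbf\Pi^0_{\alpha+2}$ set is an intersection $\bigcap_iP_i$ of $\mathbf\Sigma^0_{\xi+2}$ sets. Carry out the construction for $P_i$ in the $i$th summand. Lemma 6.3(b) gives a continuous reduction of $\bigcap_iP_i$ to the set of copies of $M$.

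**Case 2: $\alpha=\lambda+1$ with $\lambda$ a limit.** Choose successors $\xi_t\uparrow\lambda$. Take $M=(G_0^{(\omega)})^\sharp$, where each copy of $L_{t,m}$ is a flag of level $\xi_t$. By the proof of Theorem B(b) and Lemma 6.3(a), $M$ satisfies $(*_\alpha)$.

A $\mathbf\Sigma^0_{\lambda+1}$ set $P$ has the form $\bigcup_a\bigcap_bZ_{ab}$, with each $Z_{ab}$ of Borel rank below $\lambda$. Argue as for (6.1), using the $\mathbf\Sigma^0_2$-complete set of eventually zero binary sequences. We obtain sets $D_t$ of rank below $\lambda$ such that $r\in P$ exactly when $r\in D_t$ for only finitely many $t$. By inserting empty sets into the sequence, we may assume $D_t\in\mathbf\Delta^0_{\xi_t}$.

Label the torsor $H$ by $\ell(h)(t)=h(t)+1_{D_t}(r)$. It is isomorphic to $G_0$ exactly when $r\in P$. As in Case 1, named sums and Lemma 6.3(b) reduce every $\mathbf\Pi^0_{\lambda+2}$ set to the set of copies of $M$. ∎

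## 7. Arbitrary theories

We use the following facts about Grothendieck toposes ([JT]; [Joh, A4.5, C3.1, C3.5]).

- The morphism from a nondegenerate topos to **Set** is an open surjection, and open surjections are stable under pullback. Hence a product of two nondegenerate toposes is nondegenerate.
- The double-negation subtopos of a nondegenerate topos is Boolean and nondegenerate.
- Every morphism into a Boolean topos is open. In particular, a two-valued Boolean topos has no nondegenerate proper subtopos.
- A topos $\mathcal E$ is atomic if and only if its diagonal $\mathcal E\to\mathcal E\times\mathcal E$ is open.
- Connected atomic morphisms are stable under pullback and composition.

Also, a theory is complete exactly when its classifying topos is two-valued, and an atomic topos is two-valued exactly when it is connected [Car, §2].

**Proof of Theorem D.** Let $\mathcal E$ be the classifying topos of $T$.

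Suppose $T$ is complete and atomic. Then $\mathcal E\times\mathcal E$ is connected and atomic. The diagonal is open, and it is surjective because its image is a nondegenerate subtopos. Two models $M,N$ in $\mathcal F$ give a morphism $\mathcal F\to\mathcal E\times\mathcal E$. Pulling back the diagonal gives an open surjection $g:\mathcal G\to\mathcal F$ with $g^*M\cong g^*N$.

Conversely, suppose $T$ is consistent and stably categorical. Then $\mathcal E$ is nondegenerate and has the following property:

> (†) Any two morphisms into it from a nondegenerate topos become isomorphic after composition with some morphism with nondegenerate domain.

We claim that a topos $\mathcal E$ with (†) has no nondegenerate proper subtopos. Suppose $\mathcal E'$ were one. Choose a non-invertible monomorphism $A\rightarrowtail B$ that is inverted in $\mathcal E'$. Let $\mathcal F$ be the closed subtopos of $\mathcal E/B$ complementary to $A$. It is nondegenerate, and in it the generic element of $B$ belongs to $A$ with truth value $0$.

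Apply (†) to the two morphisms $\mathcal F\times\mathcal E'\to\mathcal E$. In the resulting nondegenerate topos, the inverse image of $A\rightarrowtail B$ is invertible, yet its pullback along a global element is $0\to1$. This contradiction proves the claim.

It follows that $\mathcal E$ is two-valued, so $T$ is complete. The product $\mathcal E\times\mathcal E$ is nondegenerate and also has (†), as one sees by treating the two coordinates in turn. By the claim it equals its double-negation subtopos, so it is Boolean. The diagonal of $\mathcal E$ is therefore open, and $\mathcal E$ is atomic. ∎

## References

[Bl] A. Blass, Combinatorial cardinal characteristics of the continuum, in *Handbook of Set Theory*, Springer, 2010.

[BS] A. Blass and A. Ščedrov, Boolean classifying topoi, *J. Pure Appl. Algebra* 28 (1983).

[Car] O. Caramello, Atomic toposes and countable categoricity, arXiv:0811.3547; *Appl. Categ. Structures* 20 (2012). References are to the arXiv version.

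[Ch] R. Chen, Étale structures and the Joyal–Tierney representation theorem in countable model theory, arXiv:2310.11539.

[CGH] R. Chen, D. Gonzalez and M. Harrison-Trainor, Optimal syntactic definitions of back-and-forth types, arXiv:2505.00893.

[dB1] M. de Brecht, A generalization of a theorem of Hurewicz for quasi-Polish spaces, arXiv:1711.09326.

[dB2] M. de Brecht, On the completeness of the countable fragment of geometric logic, arXiv:2607.22125.

[G+] S. Goncharov, V. Harizanov, J. Knight, C. McCoy, R. Miller and R. Solomon, Enumerations in computable structure theory, *Ann. Pure Appl. Logic* 136 (2005).

[Hay] L. Haykazyan, Spaces of types in positive model theory, *J. Symb. Log.* 84 (2019).

[HW] D. Hirschfeldt and W. White, Realizing levels of the hyperarithmetic hierarchy as degree spectra of relations on computable structures, *Notre Dame J. Formal Logic* 43 (2002).

[Joh] P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.

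[JT] A. Joyal and M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 309, 1984.

[Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KW] M. Kamsma and J. Wrigley, Existentially closed models and locally zero-dimensional toposes, arXiv:2406.02788.

[MR] M. Makkai and G. Reyes, *First Order Categorical Logic*, Lecture Notes in Math. 611, Springer, 1977.

[Mo] A. Montalbán, A robuster Scott rank, *Proc. Amer. Math. Soc.* 143 (2015).
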